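# A one-page proof of the Murray–Vozzo theorem on higher string classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murray and Vozzo proved that the higher string classes of an $\Omega G$-bundle are the pullbacks of the transgression classes of $G$ by the holonomy of a Higgs field. We prove this, at the level of differential forms, by integrating one closed form around a rectangle. Two edges contribute zero, and the other two give the two sides of the theorem. The proof uses no universal bundle, loop space or combinatorial identity.

## 1. The theorem

We recall the definitions of [MV] that are needed for the statement.

Let $G$ be a finite-dimensional Lie group with Lie algebra $\mathfrak g$. In [MV] it is compact and connected; we use neither assumption. For convenience we use matrix notation, so the left and right Maurer–Cartan forms are $\Theta=x^{-1}dx$ and $\widehat\Theta=dx\,x^{-1}=\operatorname{Ad}_x\Theta$. Let $S^1=\mathbb R/2\pi\mathbb Z$, and let $\Omega G$ be the group of smooth maps $\gamma\colon S^1\to G$ with $\gamma(0)=1$.

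Fix a symmetric, $\operatorname{Ad}$-invariant, $k$-linear form $f$ on $\mathfrak g$, with $k\ge1$. An exponent inside $f$ denotes a repeated argument. The *transgression form* of $f$ is
$$
\tau(f)=\Big(-\frac12\Big)^{k-1}\frac{k!\,(k-1)!}{(2k-1)!}\,f\big(\Theta,[\Theta,\Theta]^{k-1}\big)\in\Omega^{2k-1}(G).
$$

For a $\mathfrak g$-valued 1-form $B$ and a $G$-valued function $x$ on any manifold, put
$$
B^x=\operatorname{Ad}_{x^{-1}}B+x^{-1}dx,\qquad R(B)=dB+\tfrac12[B,B],\qquad c(B)=f\big(R(B)^k\big).
$$
The operation $c$ commutes with pullback, $c(0)=0$, and
$$
d\,c(B)=0. \tag{1}
$$
Indeed, write $R=R(B)$. The Jacobi identity gives $dR=-[B,R]$, so $dc(B)=-kf([B,R],R^{k-1})$. This vanishes by the invariance of $f$.

**Holonomy.** Let $P\to M$ be a principal $\Omega G$-bundle with a connection $A$. Since $A$ takes values in based loops, it vanishes when evaluated at $\theta=0$ or $\theta=2\pi$. A *Higgs field* is a smooth map $\Phi\colon P\to C^\infty(S^1,\mathfrak g)$ satisfying
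$$
\Phi(p\gamma)=\operatorname{Ad}_{\gamma^{-1}}\Phi(p)+\gamma^{-1}\partial_\theta\gamma .
$$
(The target is printed as $\Omega\mathfrak g$ in [MV], but this rule requires free loops, as in [V1].)

For $p\in P$, let $g_p\colon\mathbb R\to G$ be the solution of the parallel transport equation
$$
g_p^{-1}\partial_\theta g_p=\Phi(p),\qquad g_p(0)=1.
$$
It depends smoothly on parameters, and uniqueness of solutions gives $g_{p\gamma}=g_p\gamma$. Hence $g_p(2\pi)$ depends only on the point of $M$ below $p$. This defines the *Higgs field holonomy* $h=\operatorname{hol}_\Phi\colon M\to G$.

**String forms.** The *caloron transform* of $P$ is the $G$-bundle
$$
\widetilde P=(P\times G\times S^1)/\Omega G\longrightarrow M\times S^1,\qquad [p,x,\theta]=[p\gamma,\gamma(\theta)^{-1}x,\theta].
$$
A local section $p$ of $P$ trivialises $\widetilde P$, with fibre coordinate $x$. In this trivialisation the *caloron connection* is
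$$
\widetilde A=(A+\Phi\,d\theta)^x,
$$
where $A$ and $\Phi$ are pulled back by $p$ and evaluated at $\theta$. Changing $p$ to $p\gamma$ changes $A+\Phi\,d\theta$ to $(A+\Phi\,d\theta)^\gamma$ and $x$ to $\gamma^{-1}x$, so $\widetilde A$ is well defined.

The Chern–Weil form $cw_f(\widetilde A)$ is the form on $M\times S^1$ whose pullback to $\widetilde P$ is $c(\widetilde A)$. Its class is $cw_f(\widetilde P)$. The *string form* is
$$
s_f(A,\Phi)=\int_{S^1}cw_f(\widetilde A)\in\Omega^{2k-1}(M).
$$
As in [MV], fibre integration sends $w+u\wedge d\theta$ to $\int_0^{2\pi}u\,d\theta$, where $w$ and $u$ contain no $d\theta$.

**Theorem** ([MV, Theorem 4.13 and Proposition 4.15]). *There is a $(2k-2)$-form $\chi$ on $M$ such that*
$$
s_f(A,\Phi)=\operatorname{hol}_\Phi^*\tau(f)+d\chi. \tag{2}
$$
*The forms $\tau(f)$ and $s_f(A,\Phi)$ are closed. The string class $s_f(P)=[s_f(A,\Phi)]$ is independent of $A$ and $\Phi$, is natural under pullback, and satisfies*
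$$
\int_{S^1}cw_f(\widetilde P)=s_f(P)=\operatorname{hol}_\Phi^*[\tau(f)]\quad\text{in }H^{2k-1}(M;\mathbb R). \tag{3}
$$

Equation (3) is the commutative diagram that forms the main theorem of [MV].

## 2. Earlier proofs, and what is new

The degree-three string class is due to Killingback [K]. Carey and Murray [CM] related it to holonomy, and Murray and Stevenson [MS] related it to the caloron transform. The theorem in all degrees is due to Murray and Vozzo [MV, V1]. There are two proofs in [MV].

**The universal-bundle proof** is the shortest that I know in the literature. It has four parts.

1. Construct the Fréchet path fibration $PG\to G$, and identify $P$ with its pullback by $\operatorname{hol}_\Phi$.
2. Show that string classes are natural and independent of the connection and Higgs field, using the Chern–Weil independence theorem.
3. Construct a connection on $PG$ from a cutoff function. Compute its curvature and the covariant derivative of the standard Higgs field.
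4. Evaluate the resulting string form. For this [MV] refers to [V1].

**The direct proof** passes to the loop space of $M\times S^1$ and trivialises by parallel transport. It expands the string form binomially and integrates each term by parts in two ways. It then uses invariance to solve for each term, and sums the results with a quoted binomial identity.

Among later works, Schlegel [S, Chapter 1] gives a detailed exposition of the theory. Vozzo [V2] extends the universal-bundle method to free loop groups. For the unitary Chern character, Tradler, Wilson and Zeinalian [TWZ] construct related explicit correction forms.

**What is new here is the proof.** In the parallel trivialisation, the connection is a single 1-form $a$ on $M\times\mathbb R$. The whole theorem is then identity (1) for $B=ta$.

Parts 1 and 3 of the universal-bundle proof disappear. Part 2 becomes a consequence of the theorem, and part 4 reduces to Euler's beta integral. Of the direct proof, only the trivialisation remains. No result of [MV] or [V1] is assumed, and no transgression formula is quoted.

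The devices themselves are not new. The parallel trivialisation appears in [MV], and scaling a connection form by $t$ is the device of Chern and Simons [CS]. Integrating over a two-parameter family is the standard way to compare two paths of connections; see, for example, [SS, §1].

## 3. The proof

Write $d_M$ for the exterior derivative along $M$.

**Step 1. Unroll the circle.** Define
$$
\sigma\colon M\times\mathbb R\to\widetilde P,\qquad \sigma(m,\theta)=[p,\,g_p(\theta)^{-1},\,\theta],\qquad p\in P_m.
$$
This is independent of $p$ because $g_{p\gamma}=g_p\gamma$. Put $a=\sigma^*\widetilde A$. Since $\sigma$ covers the projection $M\times\mathbb R\to M\times S^1$, the form $c(a)$ is the pullback of $cw_f(\widetilde A)$.

For a local section $p$, with $g=g_p$, we have
$$
a=(A+\Phi\,d\theta)^{g^{-1}}=\operatorname{Ad}_gA-(d_Mg)\,g^{-1}. \tag{4}
$$
The $d\theta$ terms cancel by the equation defining $g$. Since $A$ vanishes at $\theta=0$ and $\theta=2\pi$,
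$$
a|_{\theta=0}=0,\qquad a|_{\theta=2\pi}=-h^*\widehat\Theta. \tag{5}
$$

**Step 2. Integrate over a rectangle.** On $M\times\mathbb R^2$, with coordinates $(\theta,t)$ on $\mathbb R^2$, write
$$
c(ta)=w+u\wedge d\theta+v\wedge dt+z\wedge dt\wedge d\theta,
$$
where $w,u,v,z$ are forms on $M$ depending on $(\theta,t)$. The forms $u$ and $v$ have odd degree, so the $dt\wedge d\theta$ component of (1) reads
$$
\partial_tu-\partial_\theta v=d_Mz.
$$
Integrate this over $[0,2\pi]\times[0,1]$, and put $\chi=\int_0^{2\pi}\!\int_0^1z\,dt\,d\theta$. We get
$$
\int_0^{2\pi}\big(u|_{t=1}-u|_{t=0}\big)\,d\theta-\int_0^1\big(v|_{\theta=2\pi}-v|_{\theta=0}\big)\,dt=d\chi. \tag{6}
$$

**Step 3. Read off the edges.** Since $c$ commutes with pullback, each term of (6) can be computed by first restricting $ta$ to the corresponding edge.

- On the edges $t=0$ and $\theta=0$ we have $ta=0$. These contribute nothing.
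- On the edge $t=1$ we have $ta=a$. The integral of $u$ is $s_f(A,\Phi)$, by definition.
- On the edge $\theta=2\pi$ we have $ta=-t\,h^*\widehat\Theta$, by (5).

For the last edge, the Maurer–Cartan equation $d\widehat\Theta=\frac12[\widehat\Theta,\widehat\Theta]$ gives, on $G\times\mathbb R$,
$$
R(-t\widehat\Theta)=-\tfrac12t(1-t)[\widehat\Theta,\widehat\Theta]+\widehat\Theta\wedge dt. \tag{7}
$$
Write $c(-t\widehat\Theta)=W+V\wedge dt$. The invariance of $f$ lets us replace $\widehat\Theta$ by $\Theta$, so
$$
\int_0^1V\,dt=k\Big(-\frac12\Big)^{k-1}\Big(\int_0^1t^{k-1}(1-t)^{k-1}dt\Big)\,f\big(\Theta,[\Theta,\Theta]^{k-1}\big)=\tau(f),
$$
because the beta integral equals $((k-1)!)^2/(2k-1)!$.

Thus (6) says $s_f(A,\Phi)-h^*\tau(f)=d\chi$, which is (2).

**Step 4. Pass to cohomology.** By (1), $d_GV=-\partial_tW$. By (7), $W$ vanishes at $t=0$ and $t=1$. Hence $\tau(f)$ is closed, and by (2) so is $s_f(A,\Phi)$. The second equality of (3) now follows from (2), and the first holds by the definition of the string form.

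The class $\operatorname{hol}_\Phi^*[\tau(f)]$ does not involve $A$. It does not depend on $\Phi$, because the segment between two Higgs fields consists of Higgs fields and so gives a homotopy between their holonomies. It is natural because $\operatorname{hol}_{\psi^*\Phi}=\operatorname{hol}_\Phi\circ\psi$ for every smooth $\psi\colon N\to M$. ∎

## 4. Complements

The proof above does not depend on this section. Here we record the primitive $\chi$ and recover the other formulas that accompany the theorem in [MV].

**The primitive.** By (4), $a$ has no $d\theta$ component. Therefore
$$
R(ta)=K-t\,\partial_\theta a\wedge d\theta-a\wedge dt,\qquad K=t\,d_Ma+\tfrac12t^2[a,a].
$$
Reading off $z$ gives $\chi=0$ for $k=1$. For $k\ge2$ it gives
$$
\chi=k(k-1)\int_0^{2\pi}\!\!\int_0^1t\,f\big(\partial_\theta a,\,a,\,K^{k-2}\big)\,dt\,d\theta. \tag{8}
$$
In particular, $\chi$ is natural under pullback. For $k=2$ it is $\int_0^{2\pi}f(\partial_\theta a,a)\,d\theta$.

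**The formula for the string form.** Let $F$ be the curvature of $A$, and let $\nabla\Phi=d_M\Phi+[A,\Phi]-\partial_\theta A$. Then $R(A+\Phi\,d\theta)=F+\nabla\Phi\wedge d\theta$, so
$$
s_f(A,\Phi)=k\int_0^{2\pi}f\big(\nabla\Phi,F^{k-1}\big)\,d\theta.
$$
This is [MV, Proposition 4.6].

**The path fibration.** The standard data on $\pi\colon PG\to G$ in [MV, Example 3.5] are
$$
\Phi(p)=p^{-1}\partial_\theta p,\qquad A=\Theta-\alpha(\theta)\operatorname{Ad}_{p^{-1}}\pi^*\widehat\Theta.
$$
Here $\alpha$ is a cutoff function and $\Theta$ is applied pointwise along the path $p$. In this case $g_p=p$ and $h=\mathrm{id}_G$, and (4) gives $a=-\alpha\widehat\Theta$.

Since $f$ is symmetric and $\widehat\Theta$ has degree one, $f(\widehat\Theta,\widehat\Theta,\dots)=0$. So $\chi=0$ by (8), and the string form equals $\tau(f)$ exactly. This is [MV, Proposition 4.11], the computation on which the universal-bundle proof rests.

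**The form $\tau(f)$ is the usual transgression.** Let $B$ be a connection on a principal $G$-bundle $E$. On $E\times\mathbb R$ write $c(tB)=W'+V'\wedge dt$, and set $T=-\int_0^1V'\,dt$. Identity (1) gives $dT=c(B)$.

On a fibre, $B$ restricts to $\Theta$, and
$$
R(t\Theta)=-\tfrac12t(1-t)[\Theta,\Theta]-\Theta\wedge dt.
$$
The beta integral of Step 3 then shows that $T$ restricts to $\tau(f)$. So $\tau(f)$ is the restriction to a fibre of a primitive of the Chern–Weil form, which is the definition of transgression. This calculation is the classical one of [CS].
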